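\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The two-phase problem with logarithm: a short proof]{A short proof of optimal regularity for the two-phase obstacle-like problem with logarithmic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Kriventsov and Shahgholian that solutions of
\[
\Delta u=-\lambda_+(\log u^+)1_{\{u>0\}}+\lambda_-(\log u^-)1_{\{u<0\}},\qquad \lambda_\pm>0,
\]
have a log-Lipschitz gradient. It consists of integrating one differential inequality for the Hessian of a mollification of $u$. No Weiss energy, blow-up, hodograph transform or Schauder estimate is needed. The original proof treats energy minimizers; a separate last section shows that the new one applies to every weak solution as well.
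\end{abstract}

\maketitle

\section{Introduction and Main results}

Let $\lambda_+,\lambda_->0$. In \cite{KS}, Kriventsov and Shahgholian found the optimal regularity for the problem
\begin{equation}\label{eq:main}
\Delta u=-\lambda_+(\log u^+)1_{\{u>0\}}+\lambda_-(\log u^-)1_{\{u<0\}}\qquad\text{in }B_1\subset\R^n,
\end{equation}
whose one-phase version had been treated by de Queiroz and Shahgholian \cite{QS}. The purpose of this note is to prove their theorem by simpler means.

\begin{theorem}\label{thm:main}
Let $u$ be a minimizer of the energy associated with \eqref{eq:main}, or any weak solution of \eqref{eq:main}. Then $u\in C^1(B_{1/2})$ and
\[
|\nabla u(x)-\nabla u(y)|\le C|x-y|\bigl(1+\bigl|\log|x-y|\bigr|\bigr)\qquad\text{for }x,y\in B_{1/2},
\]
where $C=C(n,\lambda_+,\lambda_-,\int_{B_1}u^2)$.
\end{theorem}

This is \cite[Theorem 1.1]{KS}, with the modulus written as in \cite[Theorem 5.2]{KS}; the summand $1$ can be dropped when $|x-y|\le\frac12$. The proof in \cite{KS} is for minimizers. It starts from De Giorgi and Giaquinta--Giusti theory and a Campanato iteration. Points with small gradient are then handled by a Weiss energy, whose almost monotonicity is established together with the growth of $u$, using a compactness argument and Almgren's frequency. Points with large gradient require a hodograph transform and partial Schauder estimates.

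Here we use none of these tools, and we treat all points alike. Let $U_r$ be a mollification of $u$ at scale $r$, and let $A(r)$ be the trace-free part of $D^2U_r(z)$. The theorem reduces to the bound $|A(r)|\le C|\log r|$. Now $r\frac{d}{dr}|A|$ is the integral of $\Delta u$ against a cut-off harmonic quadratic polynomial. In this integral the logarithm may be replaced by a constant, and what is left is the nondecreasing step function of the two-phase obstacle problem. That gives the integral a favorable sign, up to errors which can be summed over the scales.

Following the harmonic quadratic part of a solution across scales is an established method; see Andersson, Lindgren and Shahgholian \cite{ALS}. Two works, both on bounded right-hand sides, are especially close to ours. Indrei, Minne and Nurbekyan \cite{IMN} differentiate the norm of this part in $r$, and show that the derivative has a sign when the quadratic part dominates. Du, Tang and Wang \cite{DTW} prove $C^{1,1}$ regularity for the system $\Delta\mathbf u=\mathbf u/|\mathbf u|$ by combining such a sign with integrability over the scales at which the affine part dominates. The two cases in the proof of Theorem \ref{thm:growth} correspond to these two ideas. What we add is the treatment of the unbounded, non-monotone right-hand side (Proposition \ref{prop:basic} and Lemma \ref{lem:freeze}), and the inequality \eqref{eq:monotone}, which removes the need to bridge the scales where neither part dominates. The covering argument used for non-minimizing solutions is adapted from Bourgain's work on harmonic measure \cite{B}; see also \cite{BG}.

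Section \ref{sec:prelim} isolates the two properties of $u$ that the proof uses. Section \ref{sec:subopt} deduces an estimate which is off by one logarithm, Section \ref{sec:growth} removes this loss, and Section \ref{sec:proof} concludes. For minimizers the proof is then complete, and the only fact it takes from elliptic theory is the mean value inequality. Section \ref{sec:weak} verifies the same two properties for arbitrary weak solutions.

\section{Preliminary Analysis}\label{sec:prelim}

\subsection{Definitions and Notation}

Put
\[
\sigma(s)=\lambda_+1_{\{s>0\}}-\lambda_-1_{\{s<0\}},\qquad f(s)=-\sigma(s)\log|s|,\qquad F(s)=\sigma(s)s(1-\log|s|),
\]
with $f(0)=F(0)=0$. Then $\sigma$ is nondecreasing, $F'=f$ away from $0$, and \eqref{eq:main} reads $\Delta u=f(u)$. A \emph{minimizer} is a function $u\in H^1(B_1)$ which minimizes $\int_{B_1}\frac12|\nabla v|^2+F(v)$ over $v\in u+H^1_0(B_1)$. A \emph{weak solution} is a function $u\in L^2(B_1)$ with $f(u)\in L^1_{\rm loc}(B_1)$ and $\Delta u=f(u)$ in the sense of distributions.

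Constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on $n$, $\lambda_\pm$ and $\int_{B_1}u^2$. For $z\in B_{5/8}$ and $0<r\le\frac18$ we write
\[
L=|\log r|>2,\qquad u_r(x)=\frac{u(z+rx)}{r^2}\quad(x\in B_1).
\]
Until Section \ref{sec:weak}, integrals and level sets are taken in $B_1$ unless indicated otherwise. A \emph{test function} is a $\zeta\in C^2(\R^n)$ which vanishes outside $B_1$ and whose $C^1$ norm is bounded by a dimensional constant.

\subsection{Basic Properties of Solutions}

The right-hand side $f(u)$ is large where $u$ is very small. The next proposition says that at scale $r$ it nevertheless acts like a function of size $L$. For a minimizer, this is seen by making a variation of height $r^2$ in place of an infinitesimal one.

\begin{proposition}\label{prop:basic}
Let $u$ be a minimizer or a weak solution. Then $|u|\le C$ a.e.\ in $B_{3/4}$. Moreover, for all $z\in B_{5/8}$, $r\le\frac18$ and test functions $\zeta$,
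\begin{equation}\label{eq:basic}
\int u_r\Delta\zeta=\int_{\{|u_r|>2\}}f(r^2u_r)\zeta+O\bigl(1+L\,|\{|u_r|\le2\}|\bigr).
\end{equation}
\end{proposition}

\begin{proof}[Proof for minimizers]
Let $w=(u-1)^+$, $0\le\varphi\in C_c^\infty(B_1)$ and $s>0$. The competitor $\tilde u=\min(u,1)+(w-s\varphi)^+$ satisfies
\[
|\nabla\tilde u|^2-|\nabla u|^2\le|\nabla(w-s\varphi)|^2-|\nabla w|^2,\qquad F(\tilde u)-F(u)\le\lambda_+sw\varphi,
\]
the latter because $|f(t)|\le\lambda_+(t-1)$ for $t\ge1$. Using minimality, dividing by $s$ and letting $s\to0$, we find $\Delta w+\lambda_+w\ge0$. So $e^{\sqrt{\lambda_+}\,y}w(x)$ is subharmonic in $B_1\times\R$, and the mean value inequality gives $w\le C$ in $B_{3/4}$. The lower bound on $u$ is symmetric.

By linearity it suffices to prove \eqref{eq:basic} when $|\zeta|,|\nabla\zeta|\le1$. The function $u_r$ minimizes $\int\frac12|\nabla v|^2+G(v)$, where $G(s)=r^{-2}F(r^2s)$. Comparison with $u_r-\zeta$ gives
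\[
\int u_r\Delta\zeta=-\int\nabla u_r\cdot\nabla\zeta\ge\int\bigl(G(u_r)-G(u_r-\zeta)\bigr)-C.
\]
We have $G'(s)=f(r^2s)$ and $|G''(s)|\le C$ for $|s|\ge1$, while $|G(s)|\le CL$ for $|s|\le3$. Hence the last integrand is $f(r^2u_r)\zeta+O(1)$ where $|u_r|>2$, and $O(L)$ elsewhere. This is one half of \eqref{eq:basic}, and replacing $\zeta$ by $-\zeta$ gives the other.
\end{proof}

Sections \ref{sec:subopt}--\ref{sec:proof} use nothing about $u$ except Proposition \ref{prop:basic}. Since $|f(s)|\le CL$ for $2r^2<|s|\le C$, the proposition implies
\begin{equation}\label{eq:crude}
|f(r^2u_r)|\le CL\ \text{ on }\{|u_r|>2\},\qquad\text{and}\qquad\Bigl|\int u_r\Delta\zeta\Bigr|\le CL.
\end{equation}

\section{Suboptimal Regularity}\label{sec:subopt}

Let
\[
\psi=c_n(1-|x|^2)_+^6,\qquad\phi=12c_n(1-|x|^2)_+^5,\qquad\eta=120c_n(1-|x|^2)_+^4,
\]
with $c_n$ chosen so that $\int\phi=1$. Then
\begin{equation}\label{eq:psi}
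\nabla\psi=-x\phi,\qquad D^2\psi=\eta\,x\otimes x-\phi\,\mathrm{Id}.
\end{equation}
Set $\phi_r=r^{-n}\phi(\cdot/r)$ and $U_r=u*\phi_r$. As $-n\phi-x\cdot\nabla\phi=\Delta\psi$, we have $r\partial_r\phi_r=r^{-n}(\Delta\psi)(\cdot/r)$, and therefore
\begin{equation}\label{eq:identity}
r\partial_rD^kU_r(z)=(-1)^kr^{2-k}\int u_r\,\Delta D^k\psi,\qquad k=0,1,2,3.
\end{equation}

\begin{lemma}\label{lem:subopt}
We have $u\in C^1(B_{5/8})$ with $|\nabla u|\le C$. In $B_{5/8}$, for $r\le\frac18$,
\begin{gather*}
|u-U_r|\le Cr^2L,\qquad|\nabla u-\nabla U_r|\le CrL,\\
|\Delta U_r|\le CL,\qquad|D^2U_r|\le CL^2,\qquad|D^3U_r|\le CL/r.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:crude} and \eqref{eq:identity}, $|\partial_sD^kU_s|\le Cs^{1-k}|\log s|$ for $s\le\frac18$ and $k\le3$. Also $|D^kU_{1/8}|\le C$. For $k=0,1$ integrate over $(0,r)$: this shows that $U_s\to u$ in $C^1$, at the stated rates. For $k=2,3$ integrate over $(r,\frac18)$. Finally, $\Delta U_r(z)=\int u_r\Delta\phi=O(L)$ by \eqref{eq:crude}.
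\end{proof}

\section{Optimal Growth via a Differential Inequality}\label{sec:growth}

We now improve $L^2$ to $L$ in the bound for $D^2U_r$. Fix $z\in B_{1/2}$, let $a=u(z)$ and $b=\nabla u(z)$, and let $A=A(r)$ be the trace-free part of $D^2U_r(z)$, with Frobenius norm $|A|$. Define the following quantities, all depending on $r$:
\[
\ell(x)=\frac a{r^2}+\frac{b\cdot x}r,\qquad q(x)=\ell(x)+\tfrac12x\cdot Ax,\qquad m=\frac{|a|}{r^2}+\frac{|b|}r,\qquad N=m+|A|.
\]
Taylor's formula for $U_r$ at $z$ and Lemma \ref{lem:subopt} give a constant $C_0\ge1$ with
\begin{equation}\label{eq:taylor}
|u_r-q|\le C_0L\quad\text{in }B_1.
\end{equation}
The same lemma shows that $N\le Cr^{-2}$, so
\begin{equation}\label{eq:factor}
-C\le2L-\log N\le2L\qquad\text{if }N\ge1.
\end{equation}

We also need a classical Remez-type estimate: if $N>0$, then
\begin{equation}\label{eq:remez}
|\{|q|\le\delta N\}|\le C\sqrt\delta\quad\text{for all }\delta>0,\qquad\text{and hence}\qquad\int\Bigl|\log\frac{|q|}N\Bigr|\le C.
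\end{equation}
To see this, note that $cN\le\sup_{B_1}|q|\le N$. So it suffices to bound $|\{|p|\le\delta\}|$ for $\delta\le\frac14$, where $p$ has degree at most two and $p(x_0)=1$ for some $x_0\in\overline{B_1}$. For a unit vector $e$, write $p(x_0+se)=(1-\gamma_1s)(1-\gamma_2s)$ with $\gamma_i\in\mathbb C$. The set $\{s\in[0,2]:|1-\gamma_is|\le\sqrt\delta\}$ is empty unless $|\gamma_i|\ge\frac14$, so it has length at most $8\sqrt\delta$. Now use polar coordinates about $x_0$.

The next lemma replaces the logarithm in the equation by a constant.

\begin{lemma}\label{lem:freeze}
If $N\ge1$, then for every test function $\zeta$,
\[
\int u_r\Delta\zeta=(2L-\log N)\int\sigma(q)\zeta+O\bigl(1+L\sqrt{L/N}\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:remez}, the set $Z=\{|q|\le2C_0L\}$ has measure at most $C\sqrt{L/N}$. Outside $Z$, \eqref{eq:taylor} gives $|u_r|>2$ and $\frac12\le u_r/q\le\frac32$, so that
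\[
f(r^2u_r)=(2L-\log N)\sigma(q)+O\Bigl(1+\Bigl|\log\frac{|q|}N\Bigr|\Bigr).
\]
Insert this in \eqref{eq:basic}. The error has bounded integral by \eqref{eq:remez}. All contributions from $Z$ are $O(L|Z|)$, by \eqref{eq:crude} and \eqref{eq:factor}.
\end{proof}

\begin{theorem}\label{thm:growth}
For $z\in B_{1/2}$ and $r\le\frac18$ we have $|D^2U_r(z)|\le C|\log r|$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:subopt} bounds the trace, so it is enough to bound $|A|$. Let $K\ge1$ be a large constant, to be fixed in Case 1, and consider a radius at which $|A|\ge KL$. Put $P(x)=x\cdot Ax/|A|$, so that $q=\ell+\frac12|A|P$. Take the scalar product of \eqref{eq:identity}, for $k=2$, with the trace-free matrix $A/|A|$. By \eqref{eq:psi} and Lemma \ref{lem:freeze},
\begin{equation}\label{eq:derivative}
r\frac d{dr}|A|=\int u_r\Delta(\eta P)=(2L-\log N)\,I+O\bigl(1+L\sqrt{L/N}\bigr),
\end{equation}
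where $I=\int\sigma(q)\eta P=O(1)$.

\emph{Case 1: $m\le L$.} Here $\sigma(q)=\sigma(P)$ wherever $|P|>2/K$. Thus
\[
I\ge\min(\lambda_+,\lambda_-)\int\eta|P|-\frac CK\ge c-\frac CK,
\]
by the equivalence of norms on quadratic forms. Moreover $KL\le N\le CL^2$ by Lemma \ref{lem:subopt}. So $2L-\log N\ge L-C$, and the error in \eqref{eq:derivative} is at most $C+CL/\sqrt K$. None of these constants depends on $K$. Fixing $K$ large, we obtain $r\frac d{dr}|A|\ge-C$.

\emph{Case 2: $m>L$.} Since $\sigma$ is nondecreasing and $q-\ell$ is a positive multiple of $P$,
\begin{equation}\label{eq:monotone}
I\ge\int\sigma(\ell)\eta P.
\end{equation}
The function $\eta P$ is even, and has integral zero because $\eta$ is radial and $A$ is trace-free. If $r|b|\le|a|$, then $\sigma(\ell)$ is constant in $B_1$, and the right side of \eqref{eq:monotone} vanishes. If $r|b|>|a|$, then $\sigma(\ell)=\sigma(b\cdot x)$ outside a slab of width $2|a|/(r|b|)$. Also $\int\sigma(b\cdot x)\eta P=0$, since $\sigma(b\cdot x)$ is a.e.\ a constant plus an odd function. In either event
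\[
I\ge-C\theta(r),\qquad\text{where}\quad\theta(r)=\begin{cases}|a|/(r|b|)&\text{if }r|b|>|a|,\\0&\text{otherwise.}\end{cases}
\]

Let $\kappa(r)=\sqrt{L/m}$ if $m>L$, and $\kappa(r)=0$ otherwise. By \eqref{eq:factor}, \eqref{eq:derivative} and $N\ge m$, the two cases together give
\begin{equation}\label{eq:ode}
-r\frac d{dr}|A|\le C+CL\bigl(\theta(r)+\kappa(r)\bigr)\qquad\text{whenever }|A|\ge KL.
\end{equation}
Both $\theta$ and $\kappa$ are integrable over the scales, uniformly in $a$ and $b$:
\[
\int_0^{1/8}\theta\,\frac{dr}r\le1,\qquad\int_0^{1/8}\kappa\,\frac{dr}r\le4.
\]
The first bound is a direct integration. For the second, unless $m=|a|e^{2L}+|b|e^L$ vanishes identically, we have $\frac d{dL}\log(m/L)\ge1-\frac1L\ge\frac12$. Hence $\kappa\le e^{-(L-L_0)/4}1_{\{L\ge L_0\}}$, where $L_0$ is the infimum of those $L\ge\log8$ for which $m>L$.

Finally, suppose that $|A(\rho)|>K|\log\rho|$ for some $\rho\le\frac18$. Let $r_1\in[\rho,\frac18]$ be maximal such that $|A|\ge KL$ on $[\rho,r_1]$. Either $|A(r_1)|=K|\log r_1|$, or $r_1=\frac18$ and $|A(r_1)|\le C$. Integrating \eqref{eq:ode} over $[\rho,r_1]$, where $L\le|\log\rho|$, we get
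\[
|A(\rho)|\le|A(r_1)|+C|\log\rho|\le C|\log\rho|.\qedhere
\]
\end{proof}

\section{Optimal Regularity}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x,y\in B_{1/2}$ and $r=|x-y|>0$. If $r>\frac18$, use $|\nabla u|\le C$. Otherwise Lemma \ref{lem:subopt} and Theorem \ref{thm:growth} give
\[
|\nabla u(x)-\nabla u(y)|\le2\sup_{B_{1/2}}|\nabla u-\nabla U_r|+r\sup_{B_{1/2}}|D^2U_r|\le Cr|\log r|.\qedhere
\]
\end{proof}

\section{Nondegeneracy and Weak Solutions}\label{sec:weak}

It remains to prove Proposition \ref{prop:basic} for weak solutions, a case which the proof in \cite{KS} does not cover. We do so by showing that $\{0<|u|<\e\}$ has measure at most a power of $\e$.

We work in $\R^d$ with $d=n+1$. For a cube $Q$, let $s_Q$ be its side and $tQ$ its concentric dilate. Suprema and infima are essential, and coverings are up to null sets. Three classical facts will be used.
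\begin{itemize}
\item Kato's inequality \cite{K}: if $u,\Delta u\in L^1_{\rm loc}$, then $\Delta|u|\ge\sgn(u)\Delta u$.
\item Bounded subharmonic functions belong to $H^1_{\rm loc}$, by Caccioppoli's inequality.
\item The weak Harnack inequality \cite[Theorem 8.18]{GT}: if $g\ge0$ is bounded and superharmonic in $3Q$, then $\int_{2Q}g\le C(d)|Q|\inf_Qg$.
\end{itemize}
In the next three lemmas, $Q_0$ is a cube and $w\ge0$ is a bounded function with
\begin{equation}\label{eq:sub}
\Delta w\ge1_{\{w>0\}}
\end{equation}
in a neighborhood of $\overline{3Q_0}$. The cubes $Q$, $R$ are dyadic subcubes of $Q_0$, and constants depend only on $d$. We write $S(Q)=\sup_{3Q}w$, so that $S(R)\le S(Q)$ when $R\subset Q$. The first lemma is the usual nondegeneracy estimate for obstacle problems.

\begin{lemma}\label{lem:nondeg}
If $\sup_Qw>0$, then $S(Q)\ge s_Q^2/(2d)$.
\end{lemma}

\begin{proof}
The function $p=\dist(\cdot,Q)^2/(2d)$ is $C^{1,1}$, with $\Delta p\le1$. If $S(Q)<s_Q^2/(2d)$, then $h=(w-p)^+1_{3Q}$ has compact support in the interior of $3Q$. Testing \eqref{eq:sub} with $h$ gives $\int|\nabla h|^2\le\int(\Delta p-1)h\le0$. So $h=0$, and $w=0$ on $Q$.
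\end{proof}

\begin{lemma}\label{lem:flat}
There is $\tau=\tau(d)\in(0,1)$ such that, if
\begin{equation}\label{eq:flat}
\sup_Rw>(1-\tau)S(R),
\end{equation}
then $R\cap\{w\le S(R)/2\}$ is covered by dyadic cubes $R_j\subset R$ with $\sum_j(s_{R_j}/s_R)^{d-1/2}\le\frac12$.
\end{lemma}

\begin{proof}
The function $g=1-w/S(R)$ is superharmonic in $3R$, with values in $[0,1]$ and $\inf_Rg<\tau$. Rescale so that $s_R=1$; then $\int_{2R}g\le C\tau$. Let $0\le\chi\in C_c^\infty(2R)$ equal $1$ on $R$. Testing $-\Delta g\ge0$ with $(1-g)\chi$ gives
\[
\int_R|\nabla g|^2\le-\int\bigl(g-\tfrac12g^2\bigr)\Delta\chi\le C\tau.
\]
Let $R_j$ be the maximal dyadic subcubes of $R$ with $\int_{R_j}|\nabla g|\ge\tau^{1/4}s_{R_j}^{d-1/2}$. They are disjoint, so $\sum_js_{R_j}^{d-1/2}\le C\tau^{1/4}$. If $x\in R\setminus\bigcup_jR_j$, then by Poincar\'e's inequality the averages of $g$ on the dyadic cubes of sides $2^{-i}$ and $2^{-i-1}$ containing $x$ differ by at most $C\tau^{1/4}2^{-i/2}$. Summing over $i\ge0$, we get $g(x)\le C\tau^{1/4}$ for almost every such $x$. Choose $\tau$ so that $C\tau^{1/4}<\frac12$.
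\end{proof}

The following proof uses Bourgain's alternative \cite{B}: in each cube, either some piece has a cheap covering, or there is exponential decay toward the center.

\begin{lemma}\label{lem:sublevel}
There is $\beta=\beta(d)>0$ such that, for all $\e>0$, the set $\Sigma=Q_0\cap\{0<w<\e\}$ satisfies
\[
|\Sigma|\le C\e^\beta\Phi(Q_0),\qquad\text{where}\quad\Phi(Q)=s_Q^{d-4\beta}S(Q)^\beta.
\]
\end{lemma}

\begin{proof}
Fix a power of two $J\ge4$ with $4\log J+2^{-d-2}J\log(1-\tau)<0$, and then $\beta\in(0,\frac18)$ so small that
\begin{equation}\label{eq:beta}
J^{4\beta}\bigl(1-\tfrac12J^{-d}\bigr)\le1,\qquad J^{4\beta}\bigl(1-2^{-d}+2^{-d}(1-\tau)^{\beta J/4}\bigr)\le1.
\end{equation}
The second condition can be met because its left side has value $1$ and negative derivative at $\beta=0$.

We claim that if $s_Q^2\ge4dJ^2\e$, then $\Sigma\cap Q$ is covered by dyadic cubes $Q_j\subset Q$ of side at most $s_Q/J$ with $\sum_j\Phi(Q_j)\le\Phi(Q)$. Divide $Q$ into $J^d$ equal cubes $R$. Each has $\Phi(R)\le J^{4\beta-d}\Phi(Q)$.

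Suppose that one of them satisfies \eqref{eq:flat}. Then $S(R)\ge2\e$ by Lemma \ref{lem:nondeg}, so the cubes $R_j$ of Lemma \ref{lem:flat} cover $\Sigma\cap R$. As $4\beta<\frac12$, they satisfy $\sum_j\Phi(R_j)\le\frac12\Phi(R)$. Replace this one cube by the $R_j$. The claim then follows from the first inequality in \eqref{eq:beta}.

If none satisfies \eqref{eq:flat}, let $D_i$ be the cube left after removing the $i$ outer layers of cubes $R$ from $Q$. Since $R\subset D_{i+1}$ implies $3R\subset D_i$, induction gives $\sup_{D_i}w\le(1-\tau)^{i+1}S(Q)$. So $S(R)\le(1-\tau)^{J/4}S(Q)$ for every $R\subset D_{J/4}=\frac12Q$. These cubes are a fraction $2^{-d}$ of the total, and the claim follows from the second inequality in \eqref{eq:beta}.

Starting from $Q_0$, apply the claim to every cube with $s_Q^2\ge4dJ^2\e$. After finitely many rounds, $\Sigma$ is covered by cubes with $s_Q^2<4dJ^2\e$ and $\sum\Phi(Q)\le\Phi(Q_0)$. Discard those with $\sup_Qw=0$. For the others, Lemma \ref{lem:nondeg} gives $|Q|\le(2ds_Q^2)^\beta\Phi(Q)\le C\e^\beta\Phi(Q)$, and we sum.
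\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic} for weak solutions]
Let $\lambda=\min(\lambda_+,\lambda_-)$ and $\Lambda=\max(\lambda_+,\lambda_-)$. Since $s-\log s\ge1$ for $s>0$, Kato's inequality gives $\Delta|u|+\Lambda|u|\ge\lambda1_{\{u\ne0\}}$. Hence
\[
w(x,y)=\lambda^{-1}e^{\sqrt\Lambda\,y}|u(x)|
\]
satisfies \eqref{eq:sub} in $B_1\times(0,\infty)$. By the mean value inequality, $w\le C$ in $B_{7/8}\times(1,4)$, which proves the bound on $u$. Cover $B_{3/4}\times(2,3)$ by a fixed finite family of small cubes, and apply Lemma \ref{lem:sublevel} to each. This gives $|B_{3/4}\cap\{0<|u|<\e\}|\le C\e^\beta$. Summing over dyadic values of $|u|$, we obtain
\[
\int_{B_{3/4}\cap\{|u|<\e\}}|f(u)|\le C\e^{\beta/2}\qquad\text{for }0<\e\le1.
\]
Take $\e=r^{2n/\beta}$. Then $|f(s)|\le CL$ for $\e\le|s|\le2r^2$, and therefore
\[
\int_{B_1\cap\{|u_r|\le2\}}|f(r^2u_r)|\le Cr^{-n}\e^{\beta/2}+CL\,|B_1\cap\{|u_r|\le2\}|.
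\]
Here $r^{-n}\e^{\beta/2}=1$. Since the equation gives $\int_{B_1}u_r\Delta\zeta=\int_{B_1}f(r^2u_r)\zeta$, this proves \eqref{eq:basic}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ALS}
John Andersson, Erik Lindgren, and Henrik Shahgholian.
\newblock Optimal regularity for the no-sign obstacle problem.
\newblock {\em Comm. Pure Appl. Math.}, 66:245--262, 2013.

\bibitem{BG}
Matthew Badger and Alyssa Genschaw.
\newblock Lower bounds on Bourgain's constant for harmonic measure.
\newblock arXiv:2205.15101, 2022.

\bibitem{B}
Jean Bourgain.
\newblock On the Hausdorff dimension of harmonic measure in higher dimension.
\newblock {\em Invent. Math.}, 87:477--483, 1987.

\bibitem{DTW}
Lili Du, Xu Tang, and Cong Wang.
\newblock Optimal regularity of solutions to a singular cooperative system.
\newblock arXiv:2609.13604, 2026.

\bibitem{GT}
David Gilbarg and Neil~S. Trudinger.
\newblock {\em Elliptic partial differential equations of second order}.
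\newblock Springer, Berlin, 2001.

\bibitem{IMN}
Emanuel Indrei, Andreas Minne, and Levon Nurbekyan.
\newblock Regularity of solutions in semilinear elliptic theory.
\newblock {\em Bull. Math. Sci.}, 7:177--200, 2017. arXiv:1601.05219.

\bibitem{K}
Tosio Kato.
\newblock Schr\"odinger operators with singular potentials.
\newblock {\em Israel J. Math.}, 13:135--148, 1972.

\bibitem{KS}
Dennis Kriventsov and Henrik Shahgholian.
\newblock Optimal regularity for a two-phase obstacle-like problem with logarithmic singularity.
\newblock arXiv:2009.03956, 2020.

\bibitem{QS}
Olivaine~S. de~Queiroz and Henrik Shahgholian.
\newblock A free boundary problem with log-term singularity.
\newblock {\em Interfaces Free Bound.}, 19:351--369, 2017.

\end{thebibliography}

\end{document}
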